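# Meyer inequalities for Poisson Malliavin calculus in Hilbert space, with an application to SPDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Meyer inequalities of every order for the difference operator on a general Poisson space. They hold for Hilbert space-valued functionals and all $1<p<\infty$. The size of a derivative is measured by a single random variable that does not depend on $p$, and in terms of this variable the inequalities have the same form as on Wiener space. At $p=1$ the first derivative satisfies a weak type estimate. It follows that the Kabanov-Skorohod integral loses one derivative in every $L^p$. For infinite jump activity, the integral process satisfies a maximal inequality with $r$ derivatives if and only if $r>1$. As an application, we obtain strong and weak convergence rates for linear SPDE with $\alpha$-stable noise and anticipating coefficients.

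## 1. Introduction

Malliavin calculus on Wiener space owes much of its reach to Meyer's inequalities [Me], [Nu, Section 1.5]. They identify the Sobolev norms built from derivatives with those built from the Ornstein-Uhlenbeck operator, and they yield the $L^p$ estimates for the Skorohod integral. For jump noise, the corresponding calculus rests on the difference operator $D$ and the Kabanov-Skorohod integral $\delta$. Andersson and Lindner [AL, AL2] developed it in Hilbert space in order to study weak approximation errors for Lévy-driven stochastic partial differential equations (SPDE). For anticipating integrands, their global estimates and commutation relations are confined to $L^1$ and $L^2$. This article supplies the $L^p$ theory.

The first difficulty is to find the right statement, since Meyer's inequalities are false for the usual norms of $DF$ when $p\ne2$ (Example 3.11). The difference $D^k_{x_1,\dots,x_k}F$ involves the $2^k$ configurations $N+\sum_{i\in I}\delta_{x_i}$, and these have to be treated on an equal footing. For a random variable $\rho$, let $\bar\rho(x_1,\dots,x_k)$ be the sum of its values at these configurations. We define the *length* $|\Phi|_*$ of a random field $\Phi$ on $E^k$ as a minimizer of
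$$\rho\mapsto \mathbb E\rho+\mathbb E\int_{E^k}\frac{\|\Phi\|^2}{\bar\rho}\,d\mu^k,\qquad\rho\ge0 .$$
With $\rho$ in place of $\bar\rho$, the minimizer would be the $L^2(\mu^k)$ norm used on Wiener space. Let $\mathcal A=\delta D$. Our main result, Theorem 3.10, gives
$$\big\|(1+\mathcal A)^{n/2}F\big\|_{L^p(\Omega;H)}\asymp\sum_{j=0}^n\big\||D^jF|_*\big\|_{L^p(\Omega)},\qquad n\in\mathbb N,\quad 1<p<\infty. \tag{1.1}$$
The constants depend only on $n$ and $p$, and either side is finite exactly when the other is. The theorem also covers random fields in place of $F$, and Lorentz spaces in place of $L^p$. For fixed $p$, the right-hand side can be computed from explicit square functions.

Earlier work on Poisson space falls into two groups. For the local gradient, which moves the points of the configuration, Meyer inequalities are treated in [Wu, BD]. For the difference operator, Ishikawa and Kunita [IK] proved one-sided moment bounds designed for density estimates. Trauthwein [Tr] bounded the $p$-th moment of a real-valued Kabanov-Skorohod integral for $p\in[1,2]$. Dirksen, Maas and van Neerven [DMN] obtained two-sided estimates for adapted integrands in Banach spaces. We know of no earlier equivalence such as (1.1) for the difference operator.

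The closest results come from harmonic analysis. Lust-Piquard [LP] proved first order inequalities on the discrete cube, with different norms for $p<2$ and $p>2$. Junge, Mei and Parcet [JMP] extended them to convolution semigroups on groups; see also [DIPV]. The case $n=1$ of (1.1), for fixed $p$, is the Poisson counterpart of their theorem, and we take the first order upper bound for $p\ge2$ from [JMP]. For $p<2$ we use the obstacle decomposition of Ouyang, Spector and Stockdale [OSS], which was developed further in [CJLL, Ou, Wa]. The definition of the length is modelled on Lewis's change of density [Le] and on Cadilhac's use of an optimal $L^1$ decomposition in noncommutative Khintchine inequalities [Ca]. What is new here is the theory for fields and for all orders, the $p$-independent formulation with its endpoint estimate, and the consequences for $\delta$. We do not optimize constants, and we do not treat Banach space-valued functionals.

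### Overview of the article

Section 2 fixes the setting. In Section 3 we construct the length, prove the estimate
$$\mathbb P(|DF|_*>\lambda)\le 4\lambda^{-1}\,\mathbb E\|\mathcal A^{1/2}F\|,$$
and establish (1.1). To pass to higher orders, we attach random signs to the points of $N$ and encode a field as a multiple integral on the marked space. We then deduce that $\delta$ is continuous on the whole Sobolev scale.

Section 4 concerns a space-time setting. We show that
$$\mathbb E\sup_{t\le T}\big\|\delta(\mathbf 1_{[0,t]}\Phi)\big\|^p\le C\,\|\Phi\|^p_{\mathbb H^{r,p}}$$
for every smoothness $r>1$, without any adaptedness assumption, and that this fails for $r=1$.

In Section 5 we extend the convergence rates of [AL] at the final time to anticipating coefficients. Two technical proofs are postponed to the appendix.

## 2. Preliminaries

### 2.1. Notation and conventions

We write $[k]=\{1,\dots,k\}$ and $p'=p/(p-1)$. The norm of $L^p(\Omega)$, for scalar or Hilbert space-valued functions, is $\|\cdot\|_p$. The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. In the $L^p$ estimates of Sections 3 and 4, the constant depends only on the exponents and orders involved.

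### 2.2. Poisson random measures and Mecke's formula

**Setting 2.1.** Let $(E,\mathcal E)$ be a Borel space with a $\sigma$-finite measure $\mu$, and let $\mathcal E_0$ consist of the sets of finite measure. Let $N=\sum_n\delta_{X_n}$ be a Poisson random measure with intensity $\mu$ that generates the completed $\sigma$-algebra of $(\Omega,\mathcal F,\mathbb P)$. Let $(H,\langle\cdot,\cdot\rangle,\|\cdot\|)$ be a separable real Hilbert space.

A *$k$-field* is an element of $L^0(\Omega\times E^k;H)$. Thus $0$-fields are random variables. We pair fields by
$$(\Phi,\Psi)=\mathbb E\int_{E^k}\langle\Phi,\Psi\rangle\,d\mu^k.$$
If $\Phi(\mathbf x)=\phi(N,\mathbf x)$ and $I\subset[k]$, we put
$$\varepsilon_I^\pm\Phi(\mathbf x)=\phi\Big(N\pm\sum_{i\in I}\delta_{x_i},\mathbf x\Big),\qquad D\Phi(\mathbf x,y)=D_y\Phi(\mathbf x)=\phi(N+\delta_y,\mathbf x)-\phi(N,\mathbf x).$$
For an integrable $1$-field $\Psi(y)=\psi(N,y)$, the pathwise Kabanov-Skorohod integral is
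$$\delta\Psi=\int_E\psi(N-\delta_y,y)\,N(dy)-\int_E\psi(N,y)\,\mu(dy).$$
On fields of higher order, $\delta$ acts in the last variable. These operations are well defined on equivalence classes [AL, Sections 2 and 3].

Let $N^{(m)}$ denote the $m$-th factorial measure of $N$. For a nonnegative or integrable real $k$-field $f$, set
$$M_If=\int_{E^{I^c}}\int_{E^I}\varepsilon^-_If(\mathbf x)\,N^{(|I|)}(d\mathbf x_I)\,\mu^{|I^c|}(d\mathbf x_{I^c}),\qquad Mf=\sum_{I\subset[k]}M_If .$$
For $f\ge0$ and a random variable $\rho\ge0$ we have
$$\mathbb E\,M_If=\mathbb E\int f\,d\mu^k,\qquad M_I(f\,\varepsilon_I^+\rho)=\rho\,M_If. \tag{2.1}$$
The first identity is the multivariate Mecke formula [LaP, Chapter 4], and the second follows from the definition. With $\bar\rho=\sum_{I\subset[k]}\varepsilon^+_I\rho$, they give
$$\mathbb E[\rho\,Mf]=\mathbb E\int\bar\rho f\,d\mu^k . \tag{2.2}$$

### 2.3. Polynomial fields and the Ornstein-Uhlenbeck semigroup

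Let $\mathcal P_k$ be the linear span of the fields
$$\pi(N(B_1),\dots,N(B_d))\,\mathbf 1_{C_1\times\dots\times C_k}\,h,$$
where $\pi$ is a real polynomial, $B_i,C_j\in\mathcal E_0$ and $h\in H$. The operators $D:\mathcal P_k\to\mathcal P_{k+1}$ and $\delta:\mathcal P_{k+1}\to\mathcal P_k$ are adjoint to each other. On polynomial fields, integrals $\delta$ in different variables commute, and
$$D_y\delta\Psi=\delta(D_y\Psi)+\Psi(y); \tag{2.3}$$
see [AL, Propositions 3.21 and 3.30]. Put $\mathcal A=\delta D$. From (2.3), its adjoint and induction we get
$$D\mathcal A=(\mathcal A+1)D,\qquad \mathcal A\delta=\delta(\mathcal A+1),\qquad\delta^jD^j=\mathcal A(\mathcal A-1)\cdots(\mathcal A-j+1). \tag{2.4}$$

Products of Charlier polynomials of total degree $m$ are eigenvectors of $\mathcal A$ with eigenvalue $m$. Hence all functions of $\mathcal A$ act on $\mathcal P_k$. We define
$$\Lambda=(1+k+\mathcal A)^{1/2}\quad\text{on }\mathcal P_k.$$
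By (2.4), all real powers of $\Lambda$ commute with $D$ and $\delta$.

The closure of $\mathcal A$ in $L^2(\Omega;H)$ is self-adjoint, and its kernel consists of the constants. The semigroup $P_s=e^{-s\mathcal A}$ is given by Mehler's formula [LaP, Chapter 20]. To state it, put $\theta=e^{-s}$ and let $N_0,N_1,N_2$ be independent Poisson random measures with intensities $\theta\mu$, $(1-\theta)\mu$, $(1-\theta)\mu$. Then
$$N=N_0+N_1,\qquad N'=N_0+N_2,\qquad P_sf(N)=\mathbb E[f(N')\mid N]. \tag{2.5}$$
In particular, $P_s$ is a contraction on every $L^p(\Omega;H)$. By subordination, so are $e^{-s\mathcal A^{1/2}}$ and $a^r(a+\mathcal A)^{-r}$ for $a,r>0$.

## 3. Hilbert space-valued Meyer inequalities

### 3.1. Square functions and the length of a field

**Definition 3.1 (Square function spaces).** For a $k$-field $\Phi$ and $I\subset[k]$, put $Q_I\Phi=(M_I\|\Phi\|^2)^{1/2}$. The space $\mathbb L^p_k$ consists of the fields for which
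$$\|\Phi\|_{\mathbb L^p}=\begin{cases}\displaystyle\max_{I}\|Q_I\Phi\|_p,&2\le p<\infty,\\[2mm] \displaystyle\inf\Big\{\sum_I\|Q_I\Phi_I\|_p:\ \Phi=\sum_I\Phi_I\Big\},&1\le p<2,\end{cases}$$
is finite.

For $k=1$ the two square functions are
$$Q_\emptyset\Phi=\Big(\int\|\phi(N,x)\|^2\mu(dx)\Big)^{1/2},\qquad Q_{\{1\}}\Phi=\Big(\int\|\phi(N-\delta_x,x)\|^2N(dx)\Big)^{1/2}.$$
The spaces decrease as $p$ increases. We have $\mathbb L^p_0=L^p(\Omega;H)$ and, by (2.1), $\mathbb L^2_k=L^2(\Omega\times E^k;H)$. The next lemma is proved in the appendix.

**Lemma 3.2 (Duality and density).** *Let $1<p<\infty$.*

1. *$\mathbb L^p_k$ is a Banach space whose dual, under the pairing $(\cdot,\cdot)$, is $\mathbb L^{p'}_k$.*
2. *$\mathcal P_k$ is dense in $\mathbb L_k^p$.*
3. *$D$ is closed from $\mathbb L^p_k$ to $\mathbb L^p_{k+1}$ on its maximal domain. Moreover, $(D\Phi,\Psi)=(\Phi,\delta\Psi)$ for all $\Phi\in\mathbb L^p_k$ and $\Psi\in\mathcal P_{k+1}$.*

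We now show that one random variable computes all these norms.

**Definition 3.3 (Length).** A *length* of $\Phi\in\mathbb L_k^1$ is a minimizer, among all random variables $\rho\ge0$, of
$$\mathcal J(\rho)=\mathbb E\rho+\mathbb E\int\frac{\|\Phi\|^2}{\bar\rho}\,d\mu^k .$$
Here $0/0=0$ and $a/0=\infty$ for $a>0$. We write $|\Phi|_*$ for any length of $\Phi$, and put $|\Phi|_*=\infty$ if $\Phi\notin\mathbb L^1_k$.

For $k=0$ the length is $\|\Phi\|$. In general it need not be unique, and all statements below hold for every choice.

**Proposition 3.4 (Factorization).** *Every $\Phi\in\mathbb L^1_k$ has a length. For any length $\rho$ we have $\Phi=\bar\rho V$ with a field $V$ such that*
$$M\|V\|^2\le1,\qquad M\|V\|^2=1\ \text{ on }\{\rho>0\}. \tag{3.1}$$
*For $1<p<\infty$, the linear operators*
$$K_\Phi:L^p(\Omega)\to\mathbb L^p_k,\quad f\mapsto\bar fV,\qquad K_\Phi^*:\mathbb L^p_k\to L^p(\Omega),\quad\Psi\mapsto M\langle V,\Psi\rangle$$
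*have norm at most $2^k$. They satisfy $K_\Phi\rho=\Phi$ and $K_\Phi^*\Phi\ge\rho$. Consequently,*
$$2^{-k}\big\||\Phi|_*\big\|_p\le\|\Phi\|_{\mathbb L^p}\le2^k\big\||\Phi|_*\big\|_p,\qquad1<p<\infty. \tag{3.2}$$

*Proof.* Write $\Phi=\sum_I\Phi_I$ with $Q_I\Phi_I\in L^1$, and put $\rho_0=1+\sum_IQ_I\Phi_I$. By (2.1),
$$\mathbb E\int\frac{\|\Phi_I\|^2}{\bar\rho_0}\,d\mu^k\le\mathbb E\int\frac{\|\Phi_I\|^2}{\varepsilon^+_I\rho_0}\,d\mu^k=\mathbb E\frac{(Q_I\Phi_I)^2}{\rho_0}<\infty .$$
Hence $\inf\mathcal J<\infty$, and a minimizing sequence is bounded in $L^1$. By Komlós's theorem, the Cesàro means $\rho_n$ of a subsequence converge almost surely to some $\rho$. They are again minimizing, since $\mathcal J$ is convex. By (2.1), $\bar\rho_n\to\bar\rho$ almost everywhere, and Fatou's lemma shows that $\rho$ is a minimizer.

Now let $\rho$ be any minimizer. Then $\bar\rho>0$ almost everywhere on $\{\Phi\ne0\}$, and we put $V=\Phi/\bar\rho$. For an event $C$, divide the inequality $\mathcal J(\rho+t\mathbf 1_C)-\mathcal J(\rho)\ge0$ by $t$ and let $t\downarrow0$. Monotone convergence and (2.2) give
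$$\mathbb P(C)\ge\mathbb E\int\overline{\mathbf 1_C}\,\|V\|^2d\mu^k=\mathbb E\big[\mathbf 1_C\,M\|V\|^2\big].$$
Thus $M\|V\|^2\le1$. Since $t\mapsto\mathcal J(t\rho)$ is minimal at $t=1$, we also have
$$\mathbb E\rho=\mathbb E\int\bar\rho\|V\|^2d\mu^k=\mathbb E[\rho\,M\|V\|^2].$$
This proves (3.1).

For $p<2$, use the decomposition $\bar fV=\sum_I(\varepsilon^+_If)V$. By (2.1), $Q_I((\varepsilon_I^+f)V)=|f|\,Q_IV\le|f|$. For $p\ge2$, Jensen's inequality applies because $M_I\|V\|^2\le1$. Together with (2.1) and (2.2) it gives
$$\mathbb E\,Q_I(\bar fV)^p\le\mathbb E\int|\bar f|^p\|V\|^2d\mu^k\le2^{k(p-1)}\,\mathbb E\big[|f|^pM\|V\|^2\big]\le2^{k(p-1)}\,\mathbb E|f|^p. \tag{3.3}$$
So $\|K_\Phi\|\le2^k$ in both cases. By (2.2), $K_\Phi^*$ is the adjoint of $K_\Phi$, and it therefore satisfies the same bound. Finally,
$$K^*_\Phi\Phi=M(\bar\rho\|V\|^2)\ge\sum_IM_I(\|V\|^2\varepsilon_I^+\rho)=\rho\,M\|V\|^2=\rho .\qquad\square$$

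Let $1<p\le q<\infty$. Recall that a Banach space $\mathcal X$ with $L^q(\Omega)\subset\mathcal X\subset L^p(\Omega)$ is an *interpolation space* for $(L^p,L^q)$ if every linear operator that is contractive on both $L^p$ and $L^q$ has norm at most $C_{\mathcal X}$ on $\mathcal X$. An example is the weak space $L^{\alpha,\infty}$, $p<\alpha<q$, which contains the $\alpha$-stable random variables.

**Corollary 3.5 (Interpolation spaces).** *Let $\mathcal X$ be such a space. Let $R_0,\dots,R_n$ be linear maps $\mathbb L^p_{k_j}\to\mathbb L^p_l$ that are bounded for both exponents $p$ and $q$. If $\Theta=\sum_jR_j\Phi_j$, then*
$$\big\||\Theta|_*\big\|_{\mathcal X}\le C\sum_j\big\||\Phi_j|_*\big\|_{\mathcal X},$$
*where $C$ depends only on $C_{\mathcal X}$, the orders and the operator norms.*

*Proof.* We have $0\le|\Theta|_*\le\sum_jK_\Theta^*R_jK_{\Phi_j}|\Phi_j|_*$. Each operator $K_\Theta^*R_jK_{\Phi_j}$ is bounded on $L^p$ and $L^q$, uniformly in the fields. So is multiplication by a function with values in $[0,1]$. $\square$

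### 3.2. First order estimates

Put $B=\mathcal A^{1/2}$. The space $\mathcal P_0$ is a core for $B$ in $L^2(\Omega;H)$, and $D$ is closed. Hence $\|DF\|_{\mathbb L^2}=\|BF\|_2$ for $F\in\operatorname{dom}(B)$.

The following proof starts with the decomposition from [OSS]. There the gradient of the bad part vanishes outside its support. This is false for $D$, and (3.1) takes its place.

**Theorem 3.6 (Weak type estimate).** *Let $F\in\operatorname{dom}(B)$ and $g=BF$. For all $\lambda>0$,*
$$\mathbb P(|DF|_*>\lambda)\le\frac4\lambda\,\mathbb E\|g\|,\qquad\mathbb P(|DF|_*>\lambda)\le\frac4{\lambda^2}\,\mathbb E\min\big(\|g\|^2,2\lambda\|g\|\big). \tag{3.4}$$

*Proof.* The functional
$$v\mapsto\tfrac12\|B^{1/2}v\|_2^2-(g,v)+\lambda\|v\|_1$$
is convex and lower semicontinuous on $L^2(\Omega;H)$. It is coercive, because $g$ is centred, $B\ge1$ on centred variables, and $\|v\|_1\ge\|\mathbb Ev\|$. Let $u$ be a minimizer.

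The last two terms of the functional are continuous on $L^2$, so the sum rule for subdifferentials applies. It shows that $u\in\operatorname{dom}(B)$ and that $b=g-Bu$ satisfies
$$\|b\|\le\lambda,\qquad\langle b,u\rangle=\lambda\|u\|\quad\text{almost surely}.$$
As $e^{-sB}$ contracts $L^1$, it follows that $(b,u-e^{-sB}u)\ge0$. Hence $(b,Bu)\ge0$, that is, $\|b\|_2^2\le(b,g)$. Therefore
$$\|b\|_2^2\le\lambda\,\mathbb E\|g\|,\qquad\|b\|_2^2\le\mathbb E\big(2\|b\|\|g\|-\|b\|^2\big)\le\mathbb E\min\big(\|g\|^2,2\lambda\|g\|\big). \tag{3.5}$$
Let $C=\{u\ne0\}$. Then $\lambda^2\,\mathbb P(C)\le\|b\|_2^2$. Moreover, $\|D(F-u)\|_{\mathbb L^2}=\|b\|_2$.

Write $DF=\bar\rho V$ with $\rho=|DF|_*$, and put $O=\{\rho>\lambda\}\setminus C$. By (3.1) and (2.2),
$$\mathbb P(O)=\mathbb E\int\overline{\mathbf 1_O}\,\|V\|^2\,d\mu .$$
We split this integral in two.

- Where $\overline{\mathbf 1_C}\ge1$, we have $\overline{\mathbf 1_O}\le2-\overline{\mathbf 1_C}\le\overline{\mathbf 1_C}$. This part contributes at most $\mathbb P(C)$.
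- Where $\overline{\mathbf 1_C}=0$ and $\overline{\mathbf 1_O}\ne0$, we have $Du=0$ and $\bar\rho>\lambda$. Hence $\|V\|\le\lambda^{-1}\|D(F-u)\|$, and this part contributes at most $2\lambda^{-2}\|b\|_2^2$.

Thus $\mathbb P(\rho>\lambda)\le\mathbb P(C)+\mathbb P(O)\le4\lambda^{-2}\|b\|_2^2$, and (3.5) finishes the proof. $\square$

**Proposition 3.7 (First order Riesz transforms).** *Let $1<p<\infty$ and $F\in\mathcal P_0$. Then*
$$\|DF\|_{\mathbb L^p}\lesssim\|\mathcal A^{1/2}F\|_p. \tag{3.6}$$
*Moreover, uniformly in $a>0$ and $\Psi\in\mathcal P_1$,*
$$\|DF\|_{\mathbb L^p}\lesssim\|(a+\mathcal A)^{1/2}F\|_p,\qquad\|(a+\mathcal A)^{-1/2}\delta\Psi\|_p\lesssim\|\Psi\|_{\mathbb L^p}. \tag{3.7}$$

*Proof.* For $1<p<2$, multiply the second inequality in (3.4) by $p\lambda^{p-1}$, integrate over $\lambda>0$, and use (3.2). For $p\ge2$, estimate (3.6) follows from [JMP] by a Poisson limit, which is carried out in the appendix.

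Next, $\mathcal A^{1/2}(a+\mathcal A)^{-1/2}=(1-Z)^{1/2}$, where $Z=a(a+\mathcal A)^{-1}$ is a contraction on $L^p$. The absolute values of the Taylor coefficients of $(1-z)^{1/2}$ sum to $2$. This gives the first estimate in (3.7). The second follows from the first, with exponent $p'$, by duality. $\square$

### 3.3. Higher order calculus

Proposition 3.7 cannot be iterated directly, because the square functions of a field involve integration against $N$ itself. The next proof overcomes this by turning each square function into the norm of a random variable on a larger Poisson space.

**Proposition 3.8 (Riesz transforms of fields).** *Let $1<p<\infty$, $k\ge0$ and $r\ge0$. The operators*
$$\Lambda^{-r}:\mathcal P_k\to\mathcal P_k,\qquad R=D\Lambda^{-1}:\mathcal P_k\to\mathcal P_{k+1},\qquad R^*=\Lambda^{-1}\delta:\mathcal P_{k+1}\to\mathcal P_k$$
*are bounded in the $\mathbb L^p$ norms.*

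*Proof.* The operator $\Lambda^{-r}$ is symmetric, and $R^*$ is the adjoint of $R$. By Lemma 3.2 it therefore suffices to bound all three for $p\ge2$. Fix $I\subset[k]$, and put $m=|I|$ and $\mathcal H=L^2(E^{I^c};H)$.

*Step 1: an embedding.* Attach to the points $X_n$ independent marks $(\sigma_n^i)_{i\in I}$, uniformly distributed on $\{-1,1\}^I$. This produces a Poisson random measure on $E\times\{-1,1\}^I$. Fields for $N$ are also fields for the marked measure, and $D$, $\delta$ and $\mathcal A$ act on them as before.

Let $\Phi\in\mathcal P_k$, and regard it as an $\mathcal H$-valued field in the variables $\mathbf x_I$. For each $i\in I$, multiply it by the $i$-th component of the mark of the variable $x_i$. Let $W\Phi$ be the $m$-fold integral $\delta^m$ of this product on the marked space. It is an $\mathcal H$-valued polynomial.

The signs have mean zero. Hence, in the explicit formula for $\delta^m$ in [AL, Proposition 3.30], every term containing an integration against the intensity vanishes. What remains is the finite sum
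$$W\Phi=\sum_{(n_i)_{i\in I}\text{ distinct}}\Big(\prod_{i\in I}\sigma^i_{n_i}\Big)\,\phi\Big(N-\sum_{i\in I}\delta_{X_{n_i}},\,(X_{n_i})_{i\in I},\,\cdot\,\Big).$$
Different tuples give different Walsh monomials of degree $m$. So, conditionally on the points, the second moment of $\|W\Phi\|_{\mathcal H}$ is $(Q_I\Phi)^2$.

By Bonami's inequality [Bo], a Hilbert space-valued Walsh polynomial $w$ of degree $m$ satisfies $\|w\|_2\le\|w\|_p\le(p-1)^{m/2}\|w\|_2$. Applying this conditionally gives
$$\|W\Phi\|_p\asymp\|Q_I\Phi\|_p. \tag{3.8}$$

For $\Psi\in\mathcal P_{k+1}$, define a $1$-field on the marked space by $W\Psi(y,\sigma)=W(\Psi(\cdot,y))$. Conditionally on the points, $Q_\emptyset W\Psi$ and $Q_{\{1\}}W\Psi$ are the norms of Walsh polynomials of degree $m$ with values in $L^2(E;\mathcal H)$ and $\ell^2(\mathcal H)$, respectively. Their conditional second moments are $(Q_I\Psi)^2$ and $(Q_{I\cup\{k+1\}}\Psi)^2$. Therefore
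$$\|W\Psi\|_{\mathbb L^p}\asymp\|Q_I\Psi\|_p+\|Q_{I\cup\{k+1\}}\Psi\|_p. \tag{3.9}$$

*Step 2: the operators $\Lambda^{-r}$ and $R^*$.* By (2.4), $\mathcal AW=W(\mathcal A+m)$. With $a=1+k-m\ge1$, it follows that
$$W\Lambda^s\Phi=(a+\mathcal A)^{s/2}W\Phi,\qquad s\in\mathbb R. \tag{3.10}$$
Together with (3.8), this gives $\|Q_I\Lambda^{-r}\Phi\|_p\lesssim\|Q_I\Phi\|_p$.

Integrals in different variables commute, so $W\delta\Psi=\delta W\Psi$. We apply (3.7) on the marked space and use (3.8)–(3.10) to get
$$\|Q_IR^*\Psi\|_p\lesssim\|(a+\mathcal A)^{-1/2}\delta W\Psi\|_p\lesssim\|W\Psi\|_{\mathbb L^p}\lesssim\|\Psi\|_{\mathbb L^p}.$$

*Step 3: the operator $R$.* Applying (2.3) $m$ times yields
$$D_{(y,\sigma)}W\Phi=(WD\Phi)(y,\sigma)+\sum_{i\in I}\sigma^i\,W_i\Phi(y).$$
Here $W_i\Phi(y)$ is obtained by freezing $x_i=y$ and carrying out the construction of Step 1 in the variables indexed by $I\setminus\{i\}$. The proof of (3.9) shows that
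$$\|W_i\Phi\|_{\mathbb L^p}\lesssim\|Q_{I\setminus\{i\}}\Phi\|_p+\|Q_I\Phi\|_p .$$
By (3.7)–(3.10) we conclude that
$$\|Q_ID\Phi\|_p+\|Q_{I\cup\{k+1\}}D\Phi\|_p\lesssim\|DW\Phi\|_{\mathbb L^p}+\|\Phi\|_{\mathbb L^p}\lesssim\|Q_I\Lambda\Phi\|_p+\|\Phi\|_{\mathbb L^p}.$$

Now take the maximum over $I$ in Steps 2 and 3. Since $\Lambda^{-1}$ is bounded, the last estimate gives $\|D\Phi\|_{\mathbb L^p}\lesssim\|\Lambda\Phi\|_{\mathbb L^p}$. $\square$

We extend these operators by density. The extensions are determined by their pairings with polynomial fields, so they do not depend on $p$. Since $\Lambda^{-r}\mathcal P_k=\mathcal P_k$, the extension of $\Lambda^{-r}$ is injective.

**Definition 3.9 (Sobolev spaces).** Let $1<p<\infty$. For $n\in\mathbb N_0$, the space $\mathbb W^{n,p}_k$ consists of all $k$-fields with
$$\|\Phi\|_{\mathbb W^{n,p}}=\sum_{j=0}^n\|D^j\Phi\|_{\mathbb L^p}<\infty .$$
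For $r\in\mathbb R$, the space $\mathbb H^{r,p}_k$ is the completion of $\mathcal P_k$ in the norm $\|\Lambda^r\Phi\|_{\mathbb L^p}$. For $r\ge0$ we identify it with $\Lambda^{-r}\mathbb L^p_k\subset\mathbb L^p_k$.

As in [AL], no approximation property is built into the definition of $\mathbb W^{n,p}_k$. We can now prove the main result.

**Theorem 3.10 (Meyer inequalities).** *Let $1<p<\infty$ and $k,n\in\mathbb N_0$. Then $\mathbb W^{n,p}_k=\mathbb H^{n,p}_k$, and on this space*
$$\|\Lambda^n\Phi\|_{\mathbb L^p}\asymp\sum_{j=0}^n\|D^j\Phi\|_{\mathbb L^p}\asymp\sum_{j=0}^n\big\||D^j\Phi|_*\big\|_p.$$
*The constants depend only on $p$, $k$ and $n$. In particular, $\mathcal P_k$ is dense in $\mathbb W^{n,p}_k$.*

*If $\mathcal X$ is an interpolation space for $(L^p,L^q)$ with $p\le q<\infty$, then also*
$$\big\||\Lambda^n\Phi|_*\big\|_{\mathcal X}\asymp\sum_{j=0}^n\big\||D^j\Phi|_*\big\|_{\mathcal X},$$
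*with constants depending in addition on $q$ and $C_{\mathcal X}$.*

*Proof.* Let $\Phi=\Lambda^{-n}\Theta$ with $\Theta\in\mathbb L^p_k$. For polynomial $\Theta$ we have
$$D^j\Phi=R^j\Lambda^{j-n}\Theta,\qquad 0\le j\le n. \tag{3.11}$$
By density, Proposition 3.8 and the closedness of $D$, this extends to all $\Theta$, inductively in $j$. Thus $\mathbb H^{n,p}_k$ embeds continuously into $\mathbb W_k^{n,p}$.

Conversely, let $\Phi\in\mathbb W^{n,p}_k$. Choose numbers $c_j$ such that
$$(1+k+t)^n=\sum_{j=0}^nc_j\,t(t-1)\cdots(t-j+1).$$
By (2.4), $\Lambda^{2n}=\sum_jc_j\delta^jD^j$ on $\mathcal P_k$. Define
$$\Theta=\sum_{j=0}^nc_j\,\Lambda^{j-n}(R^*)^jD^j\Phi. \tag{3.12}$$
Proposition 3.8 gives $\|\Theta\|_{\mathbb L^p}\lesssim\|\Phi\|_{\mathbb W^{n,p}}$. For $\Psi\in\mathcal P_k$, repeated use of Lemma 3.2(3) yields
$$(\Lambda^{-n}\Theta,\Psi)=\sum_jc_j\,(D^j\Phi,D^j\Lambda^{-2n}\Psi)=\Big(\Phi,\sum_jc_j\delta^jD^j\Lambda^{-2n}\Psi\Big)=(\Phi,\Psi).$$
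Hence $\Phi=\Lambda^{-n}\Theta$, which proves the first equivalence. The second one is (3.2). For the last assertion, apply Corollary 3.5 to (3.11) and (3.12). $\square$

The following example, a Poisson version of Lamberton's example in [LP], shows that the customary norms cannot be used instead.

**Example 3.11.** Let $\mu$ be Lebesgue measure on $\mathbb R$. Let $F$ be the indicator of the event that each of $n$ disjoint unit intervals contains a point, and put $a=\mathbb EF$.

With probability $na/(e-1)$ exactly one interval is empty, and then $DF$ is its indicator. Otherwise $DF=0$. Hence, for every rearrangement invariant function space $Y$ on $\mathbb R$,
$$\|F\|_p+\|DF\|_{L^p(\Omega;Y)}\asymp n^{1/p}a^{1/p}.$$
This covers $Y=L^2$ and the norms used in [AL] and [DMN].

On the other hand, $(Q_{\{1\}}DF)^2$ equals $F$ times the number of intervals containing exactly one point. So $\|Q_{\{1\}}DF\|_p\asymp n^{1/2}a^{1/p}$. By Theorem 3.10, $\|\Lambda F\|_p\gtrsim n^{1/2}a^{1/p}$ for $p>2$ and $\|\Lambda F\|_p\lesssim n^{1/2}a^{1/p}$ for $p<2$. Thus no such $Y$ gives a Meyer equivalence for any $p\ne2$.

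### 3.4. Kabanov-Skorohod integral and commutation relation

**Theorem 3.12 (Continuity of $\delta$).** *Let $1<p<\infty$.*

1. *For every $r\in\mathbb R$, the operators $D$ and $\delta$ extend from polynomial fields to bounded maps*
$$D:\mathbb H_k^{r+1,p}\to\mathbb H^{r,p}_{k+1},\qquad\delta:\mathbb H_{k+1}^{r+1,p}\to\mathbb H^{r,p}_k .$$
*In particular, $\|\delta^k\Phi\|_{\mathbb W^{n,p}}\lesssim\|\Phi\|_{\mathbb W^{n+k,p}}$ for all $\Phi\in\mathbb W^{n+k,p}_k$.*
2. *If $\Phi\in\mathbb W^{1,p}_1$ and $F\in\mathbb W^{1,p'}_0$, then $(\delta\Phi,F)=(\Phi,DF)$. The variable $\delta\Phi$ agrees with the pathwise and the abstract integrals of [AL] whenever those are defined.*
3. *If $\Phi\in\mathbb W_1^{2,p}$, then $D_y\delta\Phi=\delta(D_y\Phi)+\Phi(y)$ in $\mathbb L^p_1$.*
4. *For $\Phi\in\mathbb W_1^{1,p}$ and $\mathcal X$ as in Theorem 3.10,*
$$\big\|\,\|\delta\Phi\|\,\big\|_{\mathcal X}\le C\big(\||\Phi|_*\|_{\mathcal X}+\||D\Phi|_*\|_{\mathcal X}\big).$$

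*Proof.* On polynomial fields, $\Lambda^rD=R\Lambda^{r+1}$ and $\Lambda^r\delta=R^*\Lambda^{r+1}$. Proposition 3.8 and Theorem 3.10 therefore give (1). With Corollary 3.5 they also give (4).

The identities in (2) and (3) hold for polynomial fields and extend by density. For (3) we use that exchanging the two variables is an isometry of $\mathbb W_2^{1,p}$.

Finally, bounded functions of finitely many counts $N(B_i)$, $B_i\in\mathcal E_0$, belong to $\mathbb W_0^{1,p'}$ and separate the points of $L^1(\Omega;H)$. The integrals of [AL] satisfy the same duality relation against them [AL, Lemma 3.8, Proposition 3.13 and Definition 3.14]. Hence the integrals agree. $\square$

**Remark 3.13.** For $1<p\le2$, one may choose any square function in Definition 3.1. The choice $I=\emptyset$ gives the Gaussian inequality verbatim:
$$\mathbb E\|\delta\Phi\|^p\lesssim\mathbb E\Big(\int\|\Phi\|^2d\mu\Big)^{p/2}+\mathbb E\Big(\iint\|D\Phi\|^2d\mu^2\Big)^{p/2}.$$
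The choice $I=[k]$, together with $\ell^p\subset\ell^2$ and (2.1), gives
$$\mathbb E\|\delta\Phi\|^p\lesssim\mathbb E\int\|\Phi\|^pd\mu+\mathbb E\iint\|D\Phi\|^pd\mu^2,$$
a bound of the type proved in [Tr] for $H=\mathbb R$. For stable noise both right-hand sides are typically infinite. In Section 5 we use a mixed choice.

## 4. A space-time setting

Let $E=[0,T]\times U$ and $\mu=dt\otimes\nu$, where $\nu$ is a $\sigma$-finite measure on a Borel space $U$. Write $\mathbf 1_t$ for the indicator of $[0,t]\times U$. The process $t\mapsto\delta(\mathbf 1_t\Phi)$ is in general not a martingale, and its jumps rule out Kolmogorov's continuity criterion. We show that after smoothing by $P_s$ it is the conditional expectation of a martingale. The formulas below are Poisson analogues of a formula of Ivanisvili, van Handel and Volberg on the cube [IHV].

### 4.1. A maximal inequality

**Lemma 4.1 (Two representations).** *Let $\Psi(y)=\psi(N,y)$ be an integrable $1$-field. With the notation of (2.5) and $\kappa=\theta/(1-\theta)$, put*
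$$Z^+(\Psi)=\kappa\int\psi(N',y)\,\big(N_1-(1-\theta)\mu\big)(dy),\qquad Z^-(\Psi)=\int\psi(N'-\delta_y,y)\,(N_0-\kappa N_2)(dy).$$
*Then $P_s\delta\Psi=\mathbb E[Z^+(\Psi)\mid N]=\mathbb E[Z^-(\Psi)\mid N]$.*

*Proof.* Let $f$ be bounded and measurable, and put
$$a=\mathbb E\int f(N+\delta_y)\psi(N',y)\,\mu(dy),\qquad b=\mathbb E\int f(N)\psi(N',y)\,\mu(dy).$$
Mecke's formula for $N_0$, $N_1$ and $N_2$ gives
$$\mathbb E\Big[f(N)\int\psi(N'-\delta_y,y)\,N_0(dy)\Big]=\theta a,$$
$$\mathbb E\Big[f(N)\int\psi(N',y)\,N_1(dy)\Big]=(1-\theta)a,$$
$$\mathbb E\Big[f(N)\int\psi(N'-\delta_y,y)\,N_2(dy)\Big]=(1-\theta)b.$$
Thus each of $(\delta\Psi)(N')$, $Z^+(\Psi)$ and $Z^-(\Psi)$, multiplied by $f(N)$, has expectation $\theta(a-b)$. $\square$

**Theorem 4.2 (Maximal inequality).** *Let $1<p<\infty$, $r>1$ and $\Phi\in\mathbb H_1^{r,p}$. Then $(\delta(\mathbf 1_t\Phi))_{t\in[0,T]}$ has a càdlàg modification, and*
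$$\Big\|\sup_{t\le T}\|\delta(\mathbf 1_t\Phi)\|\Big\|_p\lesssim\|\Phi\|_{\mathbb H^{r,p}}. \tag{4.1}$$
*In particular, this applies to every $\Phi\in\mathbb W_1^{2,p}$.*

*Proof.* We first show that, for $\Theta\in\mathcal P_1$ and $s>0$,
$$\Big\|\sup_t\|P_s\delta(\mathbf 1_t\Theta)\|\Big\|_p\lesssim s^{-1/2}\|\Theta\|_{\mathbb L^p}, \tag{4.2}$$
where $t$ runs through any countable set. Write $\Theta=\bar\rho V$ as in Proposition 3.4. All pieces of $\Theta$ used below are bounded in norm by $\|\Theta\|$, so Lemma 4.1 applies to them. Note that $\kappa\le1/s$ and $1-\theta\le s$.

The measure $N_1$ is independent of $N'$. Given $N'$, its points belong to $N_0$ independently with probability $\theta$. Hence, conditionally on $N'$, both processes $t\mapsto Z^\pm(\mathbf 1_t\Psi)$ have centred independent increments. Their conditional second moments at time $T$ are
$$\mathbb E\big[\|Z^+(\Psi)\|^2\mid N'\big]=\kappa\theta\,(Q_\emptyset\Psi)^2(N'),\qquad\mathbb E\big[\|Z^-(\Psi)\|^2\mid N'\big]=\kappa\,(Q_{\{1\}}\Psi)^2(N').$$

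*The case $p\le2$.* Decompose $\Theta=\rho V+(\varepsilon^+_{\{1\}}\rho)V$. The square function $Q_\emptyset$ of the first term and the square function $Q_{\{1\}}$ of the second are at most $\rho$. Use $Z^+$ for the first term and $Z^-$ for the second. Doob's $L^2$ inequality and Jensen's inequality, both applied conditionally on $N'$, bound the left-hand side of (4.2) by $4\kappa^{1/2}\|\rho\|_p$. Now (3.2) gives (4.2).

*The case $p>2$.* Put $\Theta'=\Theta\,\mathbf 1_{\{\|V\|\le\sqrt s\}}$ and $\Theta''=\Theta-\Theta'$. Pathwise,
$$\sup_t\|\delta(\mathbf 1_t\Theta'')\|\le M\|\Theta''\|\le s^{-1/2}M(\bar\rho\|V\|^2)=s^{-1/2}K_\Theta^*\Theta .$$
By Proposition 3.4, this gives (4.2) for the part $\Theta''$.

For $\Theta'$ we use Kunita's inequality [MR]. It states that, for deterministic $g$ and a compensated Poisson random measure with intensity $m$, the supremum of the integral process of $g$ has $p$-th moment at most
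$$C_p\Big(\int\|g\|^2dm\Big)^{p/2}+C_p\int\|g\|^pdm.$$
Applied conditionally on $N'$, it yields
$$\mathbb E\sup_t\|Z^+(\mathbf 1_t\Theta')\|^p\lesssim s^{-p/2}\,\mathbb E(Q_\emptyset\Theta)^p+s^{1-p}\,\mathbb E\int\|\Theta'\|^pd\mu .$$
By (3.3),
$$\mathbb E\int\|\Theta'\|^pd\mu\le s^{p/2-1}\,\mathbb E\int\bar\rho^{\,p}\|V\|^2d\mu\lesssim s^{p/2-1}\,\mathbb E\rho^p.$$
This completes the proof of (4.2).

Now let $\Phi\in\mathcal P_1$ and $\Theta=\Lambda^r\Phi$. Since $\Lambda$ commutes with $\delta$ and with multiplication by $\mathbf 1_t$,
$$\delta(\mathbf 1_t\Phi)=\Lambda^{-r}\delta(\mathbf 1_t\Theta)=\frac1{\Gamma(r/2)}\int_0^\infty s^{r/2-1}e^{-s}\,P_s\delta(\mathbf 1_t\Theta)\,ds .$$
The left-hand side is càdlàg by its pathwise definition. For $r>1$, the function $s^{(r-3)/2}e^{-s}$ is integrable, so (4.2) gives (4.1).

For general $\Phi$, approximate by polynomial fields in $\mathbb H_1^{r,p}$. By (4.1), a subsequence of the integral processes converges uniformly in $t$, almost surely. Multiplication by $\mathbf 1_t$ is a contraction on $\mathbb W_1^{1,p}$, so Theorem 3.12 identifies the limit as a modification of $\delta(\mathbf 1_t\Phi)$. $\square$

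### 4.2. Sharpness

One derivative controls the integral at a fixed time, but it does not control the supremum. The construction below is modelled on divergent rearrangements of Haar series [Ol].

**Proposition 4.3.** *If $\nu(U)=\infty$, then (4.1) fails for $r=1$, for every $1<p<\infty$ and already for $H=\mathbb R$.*

*Proof.* Take a binary tree with levels $1,\dots,n$. Assign disjoint time intervals to its vertices, so that each vertex comes after its left subtree and before its right subtree. For a vertex $v$ at level $m$, choose a set $B_v\subset E$ over its time interval with $\mu(B_v)=2^m\lambda$. Take $\lambda\ge1$ so large that
$$Y=\max_v\frac{N(B_v)+\mu(B_v)}{\mu(B_v)}$$
satisfies $\|Y\|_p\le3$.

Put $r_v=(-1)^{N(B_v)}$. Starting at the root, follow the path that turns right at $v$ if $r_v=1$ and left otherwise. Let $a_v$ be the indicator that the path visits $v$. It depends only on the signs of the strict ancestors of $v$. Define
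$$\Phi=-\sum_v\frac{a_vr_v}{2\mu(B_v)}\mathbf 1_{B_v},\qquad\text{so that}\qquad\delta(\mathbf 1_{B_v}\Phi)=a_vr_v\,\frac{N(B_v)+\mu(B_v)}{2\mu(B_v)}.$$
Every visited vertex with $r_v=1$ comes earlier in time than every visited vertex with $r_v=-1$. So the supremum of $\delta(\mathbf 1_t\Phi)$ is at least half the number of visited vertices with $r_v=1$. Since $\mathbb P(r_v=1)\ge\frac12$, we get
$$\mathbb E\sup_t|\delta(\mathbf 1_t\Phi)|\ge n/4 .$$

Next we bound the norm of $\Phi$. One vertex is visited per level, so $(Q_I\Phi)^2\le Y$ for both choices of $I$.

Let $x\in B_v$. Then $D_y\Phi(x)$ vanishes unless $y\in B_w$, where $w$ is $v$ or an ancestor of $v$. In that case
$$|D_y\Phi(x)|\le\max(a_v,a_v^w)/\mu(B_v),$$
where $a_v^w$ denotes $a_v$ with the sign $r_w$ reversed. This bound does not change when $x$ or $y$ is removed from $N$. For given levels $j\le m$ of $w$ and $v$, it is nonzero for at most two pairs $(w,v)$. Hence, for every $I\subset[2]$,
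$$(Q_ID\Phi)^2\le2Y^2\sum_{m=1}^n\sum_{j=1}^m2^{j-m}\le4nY^2 .$$
By Theorem 3.10, $\|\Phi\|_{\mathbb H^{1,p}}\lesssim\sqrt n$. Letting $n\to\infty$ proves the claim. $\square$

## 5. Weak approximation of anticipating SPDE with $\alpha$-stable noise

### 5.1. Setting and discretization

We consider the linear equation
$$dX(t)+AX(t)\,dt=\int_UG(t,x)\,\tilde N(dt,dx),\qquad X(0)=0,$$
where $\tilde N=N-\mu$. The coefficient $G$ may depend on the whole path of the noise, and the integral is understood in the Kabanov-Skorohod sense.

Let $\alpha\in(1,2)$, $\beta\in(\frac2\alpha-1,\frac2\alpha]$ and $\gamma=\frac2\alpha-\beta$. We adopt [AL, Assumptions 5.1, 5.3 and 5.8]. Thus $S(t)=e^{-tA}$ is an analytic semigroup, and $\nu$ is the Lévy measure of a process $L$ of $\alpha$-stable type in $U=\dot H^{-\gamma}$. The operator $S_{h,\tau}$ performs one step of the implicit Euler finite element scheme, with mesh size $h$ and time step $\tau$.

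We assume $T/\tau\in\mathbb N$ and put $\tilde S(t)=S_{h,\tau}^m$ for $(m-1)\tau<t\le m\tau$. Only the following consequences of these assumptions are used; see [AL, Remark 5.10]:
$$\int_U\min\big(\|x\|_U^{\alpha_-},\|x\|_U^{\alpha_+}\big)\,\nu(dx)<\infty\qquad\text{for all }1<\alpha_-<\alpha<\alpha_+\le2, \tag{5.1}$$
and, for $0\le\sigma\le2-\gamma$,
$$\|S(t)\|_{\mathcal L(U,H)}\lesssim t^{-\gamma/2},\qquad\|\tilde S(t)-S(t)\|_{\mathcal L(U,H)}\lesssim t^{-(\gamma+\sigma)/2}\big(h^\sigma+\tau^{\sigma/2}\big). \tag{5.2}$$
In this section, constants may depend on the data but not on $h,\tau\in(0,1)$. For $z=(s,x)\in E$ we write $w(z)=\min(1,\|x\|_U)$. By (5.1), $w\in L^2(\mu)$.

**Assumption 5.1 (Coefficient).** $G$ is a $U$-valued $1$-field such that, almost everywhere,
$$\|D^j_{z_1,\dots,z_j}G(s,x)\|_U\lesssim\|x\|_U\,w(z_1)\cdots w(z_j),\qquad j=0,1,2 .$$

An example is $G(s,x)=\psi(L(T))x$, where $\psi:U\to\mathcal L(U)$ is bounded and has two bounded derivatives. The case $G(s,x)=x$ is the equation studied in [AL]. The mild solution at time $T$ and its approximation are
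$$X=\delta\big(S(T-s)G(s,x)\big),\qquad X_{h,\tau}=\delta\big(\tilde S(T-s)G(s,x)\big).$$

### 5.2. Strong and weak order of convergence

**Theorem 5.2 (Strong and weak order).** *Let Assumption 5.1 hold, and let $1<p<\alpha$ and $0\le\beta_-<\beta$. Then $X$ and $X_{h,\tau}$ are well defined in $L^p(\Omega;H)$, and*
$$\|X_{h,\tau}-X\|_p\lesssim h^{\beta_-}+\tau^{\beta_-/2}.$$
*Suppose that $\varphi:H\to\mathbb R$ is Fréchet differentiable and that, for some $1<\alpha_-<\alpha<\alpha_+\le2$,*
$$\|\varphi'(u)-\varphi'(v)\|\lesssim\min\big(\|u-v\|^{\alpha_--1},\|u-v\|^{\alpha_+-1}\big).$$
*Then*
$$\big|\mathbb E\varphi(X_{h,\tau})-\mathbb E\varphi(X)\big|\lesssim h^{\alpha\beta_-}+\tau^{\alpha\beta_-/2}.$$

*Proof. Step 1: the strong error.* Put $\kappa_a(s,x)=(T-s)^{-a}\|x\|_U$. Let $0\le a<1/\alpha$, and suppose that
$$\|\Phi(z)\|\le c\,\kappa_a(z),\qquad\|D_{z'}\Phi(z)\|\le c\,\kappa_a(z)w(z'). \tag{5.3}$$
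For both $\Phi$ and $D\Phi$, use $Q_\emptyset$ where $\kappa_a(z)\le1$ and $Q_{\{1\}}$ where $\kappa_a(z)>1$. Since $\mathbb E(\int f^2dN)^{p/2}\le\int|f|^pd\mu$ for deterministic $f$, we get
$$\|\Phi\|_{\mathbb W^{1,p}}\le c\,\big(1+\|w\|_{L^2(\mu)}\big)\Big(\|\kappa_a\mathbf 1_{\{\kappa_a\le1\}}\|_{L^2(\mu)}+\|\kappa_a\mathbf 1_{\{\kappa_a>1\}}\|_{L^p(\mu)}\Big).$$
The right-hand side is finite by (5.1), applied with the exponents $p$ and $q$, where $q\in(\alpha,2]$ and $aq<1$. By Theorem 3.12, $\|\delta\Phi\|_p\lesssim c$.

Let $B_n=\{s\le T-\frac1n,\ \frac1n\le\|x\|_U\le n\}$. The same estimate and dominated convergence show that $\delta(\mathbf 1_{B_n}\Phi)\to\delta\Phi$ in $L^p$.

By (5.2), the integrands of $X$ and $X_{h,\tau}$ satisfy (5.3) with $a=\gamma/2$. Their difference satisfies (5.3) with $a=(\gamma+\beta_-)/2<1/\alpha$ and $c\lesssim h^{\beta_-}+\tau^{\beta_-/2}$. This proves the strong estimate.

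*Step 2: the derivative of the solution.* Let $\Phi$ be the integrand of $X$ or of $X_{h,\tau}$. For almost every $z$, the field $D_z\Phi$ satisfies (5.3) with $a=\gamma/2$ and $c\lesssim w(z)$. The commutation relation for integrable fields [AL, Proposition 3.21] and Step 1 give
$$\mathbb E\|D_z\delta(\mathbf 1_{B_n}\Phi)\|\le\mathbb E\|\Phi(z)\|+\|\delta(\mathbf 1_{B_n}D_z\Phi)\|_p\lesssim\kappa_{\gamma/2}(z),$$
uniformly in $n$. The map $D:L^p(\Omega;H)\to L^0(E;L^1(\Omega;H))$ is continuous [AL, Corollary 3.6]. Letting $n\to\infty$ along a subsequence, we obtain
$$\mathbb E\|D_zX\|+\mathbb E\|D_zX_{h,\tau}\|\lesssim\kappa_{\gamma/2}(z)\quad\text{for almost every }z. \tag{5.4}$$

*Step 3: the weak error.* We follow the duality argument of [AL]. Put $\sigma=\alpha\beta_-$. The hypothesis on $\varphi$ persists when $\alpha_+$ is decreased towards $\alpha$. Since $\alpha\gamma+\alpha\beta=2$, we may therefore assume $\alpha_+\gamma+\sigma<2$.

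The weak error equals $\mathbb E\langle F,X_{h,\tau}-X\rangle$, where
$$F=\int_0^1\varphi'\big(X+u(X_{h,\tau}-X)\big)\,du .$$
Step 1 with $p=\alpha_-$ shows that $F\in L^{\alpha_-'}(\Omega;H)$. By (5.4) and Jensen's inequality,
$$\mathbb E\|D_{s,x}F\|\lesssim(T-s)^{-\gamma(\alpha_+-1)/2}\min\big(\|x\|_U^{\alpha_--1},\|x\|_U^{\alpha_+-1}\big).$$
Apply the local duality formula [AL, Lemma 3.18] to $F$ and the bounded integrand $\mathbf 1_{B_n}(\tilde S-S)(T-s)G$, and let $n\to\infty$ using Step 1. With (5.2) we find
$$\big|\mathbb E\langle F,X_{h,\tau}-X\rangle\big|\lesssim\big(h^\sigma+\tau^{\sigma/2}\big)\int_0^T(T-s)^{-(\alpha_+\gamma+\sigma)/2}ds\int_U\min\big(\|x\|_U^{\alpha_-},\|x\|_U^{\alpha_+}\big)\,\nu(dx).$$
Both integrals are finite. $\square$

## Appendix

*Proof of Lemma 3.2.* Let $\Psi$ vanish outside $\Omega\times B^k$, where $B\in\mathcal E_0$. For $s\ge2$, Jensen's inequality gives
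$$(Q_I\Psi)^s\le\big(N(B)+\mu(B)\big)^{k(s/2-1)}M_I\|\Psi\|^s .$$
The variable $N(B)$ has all moments. So (2.1) and Hölder's inequality yield
$$\|Q_I\Psi\|_p\le C_{B,q}\|\Psi\|_{L^q(\Omega\times B^k;H)},\qquad q>\max(p,2). \tag{A.1}$$

(1) Let $Y_I^p$ be the space of fields with finite norm $\|Q_I\Phi\|_p$. After choosing an orthonormal basis of $H$, it is a normed function space on $\Omega\times E^k\times\mathbb N$. Monotone and dominated convergence show that it has the Fatou property and an order continuous norm. Hence it is complete, and its dual is its Köthe dual [Za, Chapter 15].

By (2.1) and the Cauchy-Schwarz and Hölder inequalities,
$$\mathbb E\int\|\Phi\|\|\Psi\|\,d\mu^k\le\|Q_I\Phi\|_p\|Q_I\Psi\|_{p'}.$$
For $\Psi\in Y_I^{p'}$, the pairing attains this bound at $\Phi=\Psi\,\varepsilon_I^+(Q_I\Psi)^{p'-2}$, where the power is read as $0$ on $\{Q_I\Psi=0\}$. By truncation, the Köthe dual of $Y_I^p$ is therefore $Y_I^{p'}$.

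By (A.1), the bounded fields supported in sets $\Omega\times B^k$ lie in every $Y^p_I$. They are dense there by order continuity. The usual duality between finite intersections and finite sums now gives (1).

(2) By (A.1), $\mathcal P_k\subset\mathbb L^p_k$. By (A.1) and duality, restriction maps $\mathbb L^p_k$ continuously into $L^q(\Omega\times B^k;H)$ for $1<q<\min(p,2)$.

Poisson laws have exponential moments, so the polynomial fields supported in $B^k$ are dense in $L^s(\Omega\times B^k;H)$ for every $1\le s<\infty$. Hence an element of $\mathbb L^{p'}_k$ that annihilates $\mathcal P_k$ is zero. The Hahn-Banach theorem gives (2).

(3) By [AL, Lemma 3.5], $D$ is continuous from $L^q(\Omega\times B^k;H)$ to $L^1(\Omega\times B^{k+1};H)$ for $q>1$. Together with the local embedding just proved, this gives closedness. The integration by parts formula is Mecke's formula in the last variable. The integrals converge absolutely, since $\Phi$ is locally in some $L^q$ with $q>1$ and polynomial fields have all moments. $\square$

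*Proof of (3.6) for $p\ge2$.* On $\mathbb Z_m^n$ with the uniform measure, let $\mathcal A_n=\sum_{i=1}^n(1-\mathbb E_i)$, where $\mathbb E_i$ averages the $i$-th coordinate. This is the Fourier multiplier whose symbol is the Hamming length, which is conditionally negative. By [JMP, Theorem A2(ii)], every real function $f$ satisfies
$$\big\|(2f\mathcal A_nf-\mathcal A_nf^2)^{1/2}\big\|_p\le C_p\|\mathcal A_n^{1/2}f\|_p, \tag{A.2}$$
with $C_p$ independent of $m$ and $n$.

Let $F=\pi(N(B_1),\dots,N(B_d))$, where the $B_j$ are disjoint, $\mu_j=\mu(B_j)\in(0,\infty)$, and $\pi$ is a real polynomial of degree $\ell$. For large $n$, take $m=n^2$ and disjoint sets $C_j\subset\mathbb Z_m$ with densities $q_j$ such that $nq_j\to\mu_j$. Let $\eta_j$ count the coordinates lying in $C_j$. The vector $\eta$ converges in law to $(N(B_j))_j$, and all its moments remain bounded.

Write $\Delta_v\pi=\pi(\cdot+v)-\pi$. On functions of $\eta$ we have
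$$-\mathcal A_n\pi=\sum_j\Big(n-\sum_l\eta_l\Big)q_j\,\Delta_{e_j}\pi+\Big(1-\sum_lq_l\Big)\sum_j\eta_j\,\Delta_{-e_j}\pi+\sum_{j,l}\eta_jq_l\,\Delta_{e_l-e_j}\pi .$$
This operator does not raise the degree of a polynomial. It converges coefficientwise to
$$-\mathcal A\pi=\sum_j\big(\mu_j\Delta_{e_j}\pi+\eta_j\Delta_{-e_j}\pi\big).$$

The function $\pi(\eta)$ is a sum of functions of at most $\ell$ coordinates. Hence $\mathcal A_n^{1/2}\pi=\chi(\mathcal A_n)\pi$, where $\chi$ is a fixed polynomial interpolating the square root at $0,\dots,\ell$. Likewise $\mathcal A^{1/2}F=\chi(\mathcal A)F$. We may therefore pass to the limit in (A.2). Since
$$2F\mathcal AF-\mathcal AF^2=(Q_\emptyset DF)^2+(Q_{\{1\}}DF)^2,$$
this proves (3.6) for real $F$.

Finally, let $F=\sum_iF_ih_i$ with finitely many orthonormal vectors $h_i$. Apply the real case to $\sum_i\xi_iF_i$, where the $\xi_i$ are independent standard normal variables, and average the $p$-th powers over $\xi$. The right-hand side becomes a constant multiple of $\|\mathcal A^{1/2}F\|_p^p$. By Jensen's inequality, the left-hand side dominates $\|Q_IDF\|_p^p$ for both choices of $I$. $\square$
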